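\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KO}{KO}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Large Kernel Theorem for GJMS Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by conformal invariants that are built from null spaces, we study the GJMS operators of order $2k<n$ on closed $n$-manifolds, which include the Yamabe operator for $n\geq3$ and the Paneitz operator for $n\geq5$. We show that on every such manifold the kernel can have any prescribed dimension, while the number of negative eigenvalues is arbitrarily large. This solves a problem of Canzani, Gover, Jakobson and Ponge. The metrics in question are dense in $C^{k-1,\alpha}$ for all $\alpha<1$, but not in $C^k$. Our construction works in families and realises every class in reduced real $K$-theory by negative eigenspaces.
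\end{abstract}

\section{Introduction}
Let $M$ be a closed connected manifold of dimension $n\geq3$ and let $k$ be an integer such that $1\leq k<n/2$. Graham, Jenne, Mason and Sparling \cite{GJMS} assigned to every Riemannian metric $g$ on $M$ a differential operator
\[
P_g=\Delta_g^k+\text{terms of lower order},\qquad \Delta_g=-\operatorname{div}\operatorname{grad},
\]
which transforms under conformal changes by
\begin{equation}\label{cov}
P_{\Omega^2g}u=\Omega^{-\frac n2-k}P_g\big(\Omega^{\frac n2-k}u\big).
\end{equation}
This is the Yamabe operator if $k=1$ and the Paneitz operator if $k=2$. By \eqref{cov}, the dimension of $\ker P_g$ and the number $\nu(g)$ of negative eigenvalues of $P_g$ only depend on the conformal class of $g$.

Canzani, Gover, Jakobson and Ponge \cite{CGJP} obtained further conformal invariants from the solutions of $P_gu=0$, for example their nodal sets, and applied them to the prescription of curvature. These invariants only exist if the kernel is non-trivial, and for $k=1$ it is trivial for generic metrics \cite{GHJL}. One of the open problems put forward in \cite{CGJP} is to show that, on any $M$ and for any $k<n/2$, the dimension of $\ker P_g$ is nevertheless unbounded as $g$ varies.

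It was deduced in \cite{CGJP} from a theorem of Lohkamp \cite{Lo96} that $\nu(g)$ is unbounded on every $M$ if $k=1$. For some $k\geq2$, similar results were obtained there by explicit computations on special manifolds, such as quotients of the Heisenberg group. A change of $\nu$ along a path of metrics forces a non-trivial kernel at some point of the path. However, eigenvalues may cross zero one at a time, and so no path yields more than one solution in this way. To force $N$ solutions, we use families with $N(N+1)/2$ parameters, and we control the operator on the whole family. The outcome is as follows.

\begin{theorem*}
Let $1\leq k<n/2$, $N,m\in\N_0$ and $0<\alpha<1$. Every metric on $M$ is a $C^{k-1,\alpha}$-limit of smooth metrics $g$ such that
\[
\dim\ker P_g=N\quad\text{and}\quad \nu(g)\geq m.
\]
\end{theorem*}

The proof has two ingredients. Firstly, we show that an oscillation of the metric with frequency $\omega$ and amplitude $\omega^{-k}$ acts on $P_g$ like a negative potential as $\omega\to\infty$, and that every negative potential arises from finitely many such oscillations. The convergence holds in the norm of bilinear forms on $H^k(M)$ and uniformly in parameters. Although the operators become very complicated as $k$ grows, the sign of the potential can be read off from the Einstein equations of the Poincar\'e metric. Secondly, we construct positive functions $V$ such that $P_g-V$ has a large kernel that is stable in the sense of Arnold and Colin de Verdi\`ere \cite{CdV88}. The effective potential carries the factor $n-2k$, and we make no claim about the case $k\geq n/2$.

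The paper is organised as follows. The second section collects the facts about GJMS operators that we need and recalls a finite-dimensional reduction for symmetric forms. In the third section we state our main theorem on families of metrics, derive the above theorem from it, compare it to earlier work and prove it in four steps. In the fourth section we compute the constant on which the proof rests once again for the Paneitz operator. The final section contains an application to the topology of the space of metrics for which $P_g$ is invertible.

\section{Preliminaries}
Throughout, $1\leq k<n/2$ is fixed, metrics are smooth and functions are real-valued. Continuity of families of metrics or smooth functions refers to the $C^\infty$-topology.

\subsection{GJMS Operators and Poincar\'e Metrics}\label{sec-gjms}
The operator $P_g$ is formally self-adjoint \cite{GZ} and natural \cite{GJMS}. In any chart, $P_gu$ is a universal finite sum of terms
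\begin{equation}\label{natural}
F(g)\,\partial^{\beta_1}g_{i_1j_1}\cdots\partial^{\beta_p}g_{i_pj_p}\,\partial^\gamma u,\qquad \beta_1,\dots,\beta_p\neq0,\quad |\beta_1|+\dots+|\beta_p|+|\gamma|=2k,
\end{equation}
where $p\geq0$ and $F$ is a smooth function of the matrix $(g_{ij})$.

We use the description of $P_g$ by the Poincar\'e metric $r^{-2}(dr^2+g_r)$ of Fefferman and Graham \cite{FG}, see also \cite{Gr}. Primes denote derivatives with respect to $r$. As $2k<n$, there is a unique polynomial $g_r=g+r^2g^{(1)}+\dots+r^{2k}g^{(k)}$ of symmetric tensors such that
\begin{equation}\label{einstein}
rg_r''+(1-n)g_r'-\tr(g_r^{-1}g_r')g_r-rg_r'g_r^{-1}g_r'+\frac r2\tr(g_r^{-1}g_r')g_r'-2r\Ric(g_r)=O(r^{2k+1}).
\end{equation}
Its coefficients are determined recursively by this equation. If we set
\[
w=\frac12\log\frac{\det g_r}{\det g}=w_1r^2+w_2r^4+\dots,
\]
then the radial component of the Einstein equations reads
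\begin{equation}\label{radial}
w''-\frac{w'}r=-\frac14\tr\big((g_r^{-1}g_r')^2\big)+O(r^{2k}).
\end{equation}
Now consider
\[
\mathcal DU=-rU''+(2k-1)U'-rw'U'-\Big(\frac n2-k\Big)w'U+r\Delta_{g_r}U.
\]
The first two terms map $r^{2j}$ to $4j(k-j)r^{2j-1}$. Thus for $u\in C^\infty(M)$ there is a unique $U=u+r^2U_1+\dots+r^{2k-2}U_{k-1}$ such that $\mathcal DU=O(r^{2k-1})$. Graham and Zworski \cite[\S4]{GZ} showed that the remaining obstruction is a constant multiple of $P_gu$. A comparison of principal parts gives the constant, and so
\begin{equation}\label{recursion}
P_gu=(-4)^{k-1}\big((k-1)!\big)^2\cdot\big(\text{coefficient of }r^{2k-1}\text{ in }\mathcal DU\big).
\end{equation}

On the round sphere $S^n\subset\R^{n+1}$, the GJMS operator $P_{S^n}$ acts on the space $\cH_\ell$ of spherical harmonics of degree $\ell$ by
\[
\mu_\ell=\frac{\Gamma(\ell+\frac n2+k)}{\Gamma(\ell+\frac n2-k)}
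\]
(cf.\ \cite{Br}). These numbers are positive and strictly increasing in $\ell$. The inverse of $P_{S^n}$ has the integral kernel $c_0|y-y'|^{2k-n}$, where $c_0|x|^{2k-n}$ is the fundamental solution of $\Delta^k$ on $\R^n$.

Finally, if $t$ is not an eigenvalue of $P_g$, then $(P_g-t)^{-1}$ is a classical pseudodifferential operator of order $-2k>-n$ with principal symbol $|\xi|^{-2k}$. Hence, in normal coordinates around any point, its integral kernel satisfies
\begin{equation}\label{green}
G(x,x')=(c_0+o(1))\,|x-x'|^{2k-n}\quad\text{as } x,x'\to0,\ x\neq x'.
\end{equation}

\subsection{Finite-Dimensional Reduction}\label{sec-reduction}
We identify bounded symmetric bilinear forms on a real Hilbert space $H$ with self-adjoint operators. For a finite-dimensional Euclidean space $E$, we let $\Sym(E)$ be the space of symmetric forms on $E$ with the operator norm, and $D_\rho\subset\Sym(E)$ the closed ball of radius $\rho$ around $0$.

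Let $b$ be a symmetric Fredholm form with kernel $E$, and write forms as block matrices with respect to $H=E\oplus E^\perp$. If $\tilde b$ is close to $b$, then $\tilde b_{22}$ is invertible. The isomorphism
\begin{equation}\label{congruence}
(e,z)\longmapsto e-\tilde b_{22}^{-1}\tilde b_{21}e+z,\qquad e\in E,\ z\in E^\perp,
\end{equation}
pulls $\tilde b$ back to $\sigma(\tilde b)\oplus\tilde b_{22}$, where
\begin{equation}\label{schur}
\sigma(\tilde b)=\tilde b_{11}-\tilde b_{12}\tilde b_{22}^{-1}\tilde b_{21}=\tilde b|_E+O(\|\tilde b-b\|^2).
\end{equation}
The following lemma is a version of the stability argument in \cite{CdV88}.

\begin{lemma}\label{lem-stable}
Let $S\mapsto b_S$ be a $C^1$-family of symmetric forms, defined near $0\in\Sym(E)$, such that $b_0=b$ and $b_S|_E=S+o(\|S\|)$. Then for every sufficiently small $\rho>0$ there is $\delta\in(0,\rho)$ with the following property. If $\{\tilde b_S\}_{S\in D_\rho}$ is a continuous family of symmetric forms and $\|\tilde b_S-b_S\|<\delta$ for all $S$, then
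\[
\|\sigma(\tilde b_S)-S\|\leq\rho/4,\qquad S\in D_\rho,
\]
and $\sigma(\tilde b_{S_0})=0$ for some $S_0\in D_\rho$. The kernel of $\tilde b_{S_0}$ is the graph of a linear map $E\to E^\perp$ of norm $O(\rho)$.
\end{lemma}

\begin{proof}
By \eqref{schur}, $\|\sigma(\tilde b_S)-S\|\leq\delta+o(\rho)$, and so we can take $\delta=\rho/8$. The map $S\mapsto S-\sigma(\tilde b_S)$ sends $D_\rho$ into itself and has a fixed point $S_0$ by Brouwer's theorem. The last assertion follows from \eqref{congruence}.
\end{proof}

\begin{definition}
A finite-dimensional space $E$ of $L^2$-functions has \emph{independent products} if for one, and hence every, basis $u_1,\dots,u_N$ the functions $u_iu_j$, $i\leq j$, are linearly independent in $L^1$.
\end{definition}

This property persists under $L^2$-small perturbations of the basis. On a closed manifold, it means by duality that every element of $\Sym(E)$ is of the form $(u,v)\mapsto\int Wuv$ for some smooth function $W$.

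\section{The Realisation Theorem}

\subsection{The Bilinear Forms of the Operators}
For a metric $g$ and $V\in C^\infty(M)$ we set
\[
B_g(u,v)=\int_Mv\,P_gu\,dv_g,\qquad B_{g,V}(u,v)=B_g(u,v)-\int_MVuv\,dv_g.
\]
These extend to bounded symmetric forms on $H^k(M)$, on which we fix a scalar product. By ellipticity, $B_{g,V}$ is Fredholm, its kernel is $\ker(P_g-V)$, and its Morse index is the number of negative eigenvalues of $P_g-V$.

\begin{lemma}\label{lem-normal}
In any chart, $v\,P_gu\sqrt{\det g}$ is the sum of the divergence of a universal differential expression in $g,u,v$, which is bilinear in $(u,v)$, and of finitely many universal terms
\begin{equation}\label{normal}
F(g)\,\partial^{\beta_1}g_{i_1j_1}\cdots\partial^{\beta_p}g_{i_pj_p}\,\partial^\gamma u\,\partial^{\gamma'}v,
\end{equation}
where $1\leq|\beta_i|\leq k$, $|\gamma|,|\gamma'|\leq k$, and the total number of derivatives is $2k$. In particular, $g\mapsto B_g$ is continuous from the $C^k$-topology to the norm topology.
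\end{lemma}

\begin{proof}
We start from \eqref{natural}. If one factor carries $k+j$ derivatives for some $j>0$, then all other factors together carry $k-j$. Up to a divergence, we can move $j$ derivatives from the former to the latter. Afterwards no factor carries more than $k$. The last assertion follows by applying a partition of unity to $v$.
\end{proof}

\subsection{Realisation Theorem and Corollaries}
Our main theorem says that the family of all symmetric matrices occurs, up to a small error, as a finite-dimensional reduction of a family of GJMS operators. We let $D$ be the closed unit ball in $\Sym(\R^N)$.

\begin{theorem}\label{thm-main}
Let $g$ be a metric on $M$, let $N\geq3$ be odd, $m\in\N_0$, $0<\alpha<1$ and $\eps>0$. Then there are a Hilbert space $H'$ and, depending continuously on $S\in D$, metrics $g_S$, matrices $\sigma_S\in\Sym(\R^N)$, symmetric forms $B'_S$ on $H'$ and isomorphisms $T_S:\R^N\oplus H'\to H^k(M)$ such that
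\begin{itemize}
\item[(i)] $dv_{g_S}=dv_g$ and $\|g_S-g\|_{C^{k-1,\alpha}}<\eps$,
\item[(ii)] $B_{g_S}(T_S\,\cdot,T_S\,\cdot)=\sigma_S\oplus B'_S$,
\item[(iii)] $\|\sigma_S-S\|\leq\frac14$, and $B'_S$ is invertible and of Morse index at least $m$.
\end{itemize}
\end{theorem}

We first deduce the theorem from the introduction.

\begin{corollary}\label{cor-kernel}
For any $N_0,m\in\N_0$ and $0<\alpha<1$, the metrics $g$ such that $\dim\ker P_g=N_0$ and $\nu(g)\geq m$ are $C^{k-1,\alpha}$-dense among all metrics with a given volume density.
\end{corollary}

\begin{proof}
We choose an odd $N\geq\max\{N_0,3\}$ and a matrix $S'\in\Sym(\R^N)$ such that $\|S'\|\leq\frac12$ and $\dim\ker S'=N_0$. By (iii), the map $S\mapsto S'+S-\sigma_S$ sends $D$ into itself. At a fixed point we have $\sigma_S=S'$, and $g_S$ has the required properties by (i)--(iii).
\end{proof}

The regularity in this statement is optimal.

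\begin{corollary}
On every $M$, the metrics for which $\ker P_g\neq\{0\}$ are not dense in the $C^k$-topology.
\end{corollary}

\begin{proof}
By Corollary \ref{cor-kernel} for $N_0=0$, some $B_g$ is invertible. By Lemma \ref{lem-normal}, this remains true in a $C^k$-neighbourhood of $g$.
\end{proof}

\subsection{Comparison to the Work of Lohkamp and Colin de Verdi\`ere}
Lohkamp \cite{Lo99} proved that the scalar curvature can be lowered in an almost prescribed way by a $C^0$-small change of the metric, and an approach to this by convex integration was given in \cite{ART}. For $k=1$ and a single metric, Proposition \ref{prop-osc} below is essentially a weak form of his theorem. What we need is a statement for all orders $2k<n$ that is uniform in parameters. The idea that fast oscillations of a metric leave behind a curvature term of a fixed sign is also familiar from general relativity \cite{Bu}. The sign in our Step I is that of a second variation of the total $Q$-curvature, and related second variations were computed in \cite{Ma,MO}.

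Colin de Verdi\`ere \cite{CdV86} constructed Laplace eigenvalues of arbitrary multiplicity on all closed manifolds of dimension at least three. We borrow from \cite{CdV88} the transversality condition, which for potentials is the independence of products, and the observation that the spherical harmonics on $S^2$ satisfy it. In our setting the eigenvalue has to be $0$, the operator may be of higher order, and conformal changes have no effect on the dimension of the kernel. We therefore isolate the harmonics of $S^2$ among those of $S^n$ and then move them to $M$ by scaling.

\subsection{Proof of the Realisation Theorem}
The proof has four steps. The first two replace potentials by metrics, and the other two construct the potential.

\subsubsection*{Step I: Plane waves}
Let $g$ be a constant metric on $\R^n$ and $e_1,\dots,e_n$ a $g$-orthonormal basis such that $dx_1(e_j)=0$ for $j\geq2$. Define $A$ by $Ae_2=e_2$, $Ae_3=-e_3$ and $Ae_j=0$ otherwise. We consider the metrics
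\begin{equation}\label{wave}
g^\eps=g\big(e^{2\eps\cos(x_1)A}\,\cdot,\cdot\big),
\end{equation}
which have the same volume density as $g$. We write $\mean{\cdot}$ for the mean value of a $2\pi$-periodic function of $x_1$.

\begin{lemma}\label{lem-kappa}
There is a constant $\kappa=\kappa(n,k)>0$ such that
\[
\mean{P_{g^\eps}1}=-\kappa\,|dx_1|_g^{2k}\,\eps^2+O(\eps^3).
\]
\end{lemma}

\begin{proof}
By \eqref{cov} for constant $\Omega$, we can assume that $|dx_1|_g=1$. After a linear change of coordinates that preserves the function $x_1$, the metric $g$ is Euclidean and $A=\operatorname{diag}(0,1,-1,0,\dots,0)$. Thus
\[
g^\eps=dx_1^2+e^{2f}dx_2^2+e^{-2f}dx_3^2+dx_4^2+\dots+dx_n^2,\qquad f=\eps\cos x_1.
\]
The scalar curvature of this metric is $-2(\partial_1f)^2$. If $k=1$, then $P_{g^\eps}1=\frac{n-2}{4(n-1)}\scal$, and the claim holds for $\kappa=\frac{n-2}{4(n-1)}$.

Let now $k\geq2$. All quantities from Section \ref{sec-gjms} for $g^\eps$ are smooth in $\eps$, and depend on $x$ only through $x_1$ and periodically. The tensor $h=\cos(x_1)A$ is trace-free and divergence-free, and so the linearised Ricci tensor in its direction is $-\frac12\partial_1^2h=\frac12h$. Consequently, $\varphi(r)h$ solves the linearisation of \eqref{einstein} at the flat metric if
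\[
r\varphi''+(1-n)\varphi'-r\varphi=O(r^{2k+1}).
\]
For $\varphi=\sum_{j=0}^k\varphi_jr^{2j}$ and $\varphi_0=1$, this means that $2j(2j-n)\varphi_j=\varphi_{j-1}$. As $2k<n$, we obtain
\begin{equation}\label{signs}
(-1)^j\varphi_j>0,\qquad 0\leq j\leq k.
\end{equation}
The recursion for $g_r$ is uniquely solvable, and thus
\[
g_r=g+2\eps\varphi(r)\cos(x_1)A+O(\eps^2).
\]
Since $\tr A=0$, it follows that $w=O(\eps^2)$. Since $\tr A^2=2$, equation \eqref{radial} becomes
\[
w''-\frac{w'}{r}=-2\eps^2\cos^2(x_1)\,\varphi'(r)^2+O(\eps^3)+O(r^{2k}).
\]
We compare the coefficients of $r^{2k-2}$ and take mean values, which gives
\begin{equation}\label{wk}
\mean{w_k}=-\frac{\eps^2}{k(k-1)}\sum_{j=1}^{k-1}j(k-j)\varphi_j\varphi_{k-j}+O(\eps^3).
\end{equation}

Now we apply \eqref{recursion} to $u=1$. As $\mathcal D1=-(\frac n2-k)w'=O(\eps^2)$, we have $U=1+O(\eps^2)$. Hence the coefficient of $r^{2k-1}$ in $\mathcal DU$ is
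\[
-\partial_1^2U_{k-1}-k(n-2k)w_k+O(\eps^3),
\]
and the first summand has mean value $0$. By \eqref{signs}, every product $\varphi_j\varphi_{k-j}$ has the sign $(-1)^k$. Thus \eqref{recursion} and \eqref{wk} yield the claim for
\begin{equation}\label{kappa}
\kappa=(n-2k)\,\frac{4^{k-1}((k-1)!)^2}{k-1}\sum_{j=1}^{k-1}j(k-j)\,|\varphi_j\varphi_{k-j}|>0.\qedhere
\end{equation}
\end{proof}

\subsubsection*{Step II: From potentials to metrics}

\begin{proposition}\label{prop-osc}
Let $\Lambda$ be a compact space, $\{g_\lambda\}_{\lambda\in\Lambda}$ a continuous family of metrics and $\{V_\lambda\}_{\lambda\in\Lambda}$ a continuous family of positive smooth functions. For any $\eps>0$ and $0<\alpha<1$ there is a continuous family of metrics $\tilde g_\lambda$ such that for all $\lambda\in\Lambda$
\[
dv_{\tilde g_\lambda}=dv_{g_\lambda},\qquad \|\tilde g_\lambda-g_\lambda\|_{C^{k-1,\alpha}}<\eps,\qquad \|B_{\tilde g_\lambda}-B_{g_\lambda,V_\lambda}\|<\eps.
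\]
\end{proposition}

\begin{proof}
We choose finitely many smooth functions $\chi_i$, each supported in a chart, such that $\sum\chi_i^2=1$. Then $V_\lambda=\sum(\chi_i\sqrt{V_\lambda})^2$. As the volume density is preserved, we can deal with the summands one after the other. It is therefore enough to prove the assertion for potentials $a_\lambda^2$, where $a_\lambda$ is a continuous family of smooth functions supported in a fixed compact subset of a chart. We drop $\lambda$ from the notation. All choices below are continuous in $\lambda$, and all estimates are uniform in $\lambda$.

The Gram--Schmidt process for $dx_1,\dots,dx_n$ yields a $g$-orthonormal coframe on the chart. Its dual frame satisfies $dx_1(e_j)=0$ for $j\geq2$, and we define $A$ pointwise as in Step I. For $\omega\geq1$ we set
\[
\hat a=\frac{a}{\sqrt\kappa\,|dx_1|_g^k},\qquad f=\omega^{-k}\hat a\cos(\omega x_1),\qquad \tilde g=g\big(e^{2fA}\,\cdot,\cdot\big).
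\]
Then $\tilde g$ is a metric on $M$ that equals $g$ outside the support of $a$, and $dv_{\tilde g}=dv_g$. Let $h=2g(A\,\cdot,\cdot)$ and let $c$ be the $k$-th derivative of the cosine. For $|\beta|\leq k$ we have, uniformly on the chart,
\begin{equation}\label{derivatives}
\partial^\beta\tilde g=\partial^\beta g+O(\omega^{-1})\quad\text{if }\partial^\beta\neq\partial_1^k,\qquad
\partial_1^k\tilde g=\partial_1^kg+\hat a\,c(\omega x_1)\,h+O(\omega^{-1}).
\end{equation}
By interpolation, $\|\tilde g-g\|_{C^{k-1,\alpha}}=O(\omega^{\alpha-1})$. It remains to show that
\begin{equation}\label{goal}
\|B_{\tilde g}-B_{g,a^2}\|=O(\omega^{-1}).
\end{equation}

We compute $B_{\tilde g}(u,v)-B_g(u,v)$ for smooth $u,v$ by Lemma \ref{lem-normal}. The divergences do not contribute, as their difference is the divergence of a compactly supported vector field. We insert \eqref{derivatives} into \eqref{normal}. Up to a form of norm $O(\omega^{-1})$, we are left with the terms in which one or two factors $\partial_1^kg_{ij}$ are replaced by $\hat a\,c(\omega x_1)h_{ij}$, while all other factors are evaluated at $g$.

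If one factor is replaced, the term is of the form
\begin{equation}\label{linear}
\int\Phi\,c(\omega x_1)\,\partial^\gamma u\,\partial^{\gamma'}v\,dx,\qquad |\gamma|+|\gamma'|\leq k,
\end{equation}
where $\Phi$ is smooth, compactly supported and independent of $\omega$. We can write $\Phi\,c(\omega x_1)=\partial_1\Psi+O(\omega^{-1})$, where $\Psi=\omega^{-1}\Phi\cos^{(k-1)}(\omega x_1)$. Note that $\Psi$ and $\partial_j\Psi$, $j\neq1$, are $O(\omega^{-1})$.

If $|\gamma|,|\gamma'|<k$, one integration by parts shows that \eqref{linear} is of norm $O(\omega^{-1})$. Otherwise, up to exchanging $u$ and $v$, we have $|\gamma|=k$ and $\gamma'=0$. Suppose that $\partial^\gamma u=\partial_jz$, where $j\neq1$ and $z$ is a derivative of $u$ of order $k-1$. Then the same bound follows from
\[
\int\partial_1\Psi\,\partial_jz\,v\,dx=\int\partial_j\Psi\,\partial_1z\,v\,dx+\int\Psi\,(\partial_1z\,\partial_jv-\partial_jz\,\partial_1v)\,dx.
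\]
Thus only $\partial^\gamma=\partial_1^k$ is left. If two factors are replaced, then they carry all $2k$ derivatives. In summary, up to a form of norm $O(\omega^{-1})$, the difference $B_{\tilde g}-B_g$ is
\begin{equation}\label{rest}
\int\hat a\,c(\omega x_1)\big(p_1\,v\,\partial_1^ku+p_2\,u\,\partial_1^kv\big)\,dx+\int\hat a^2\,c(\omega x_1)^2\,q\,uv\,dx.
\end{equation}
Here $p_1$, $p_2$ and $q$ are obtained by contracting $h$ with the coefficients in \eqref{normal} of
\[
\partial_1^kg_{ij}\,(\partial_1^ku)\,v,\qquad \partial_1^kg_{ij}\,u\,\partial_1^kv\qquad\text{and}\qquad \partial_1^kg_{ij}\,\partial_1^kg_{i'j'}\,uv,
\]
respectively. Their values at a point only depend on the values of $g$ and $A$ at that point.

To compute them, we freeze $g$ and the frame at a point and apply Lemma \ref{lem-normal} to the plane wave \eqref{wave} and to periodic functions $u,v$ of $x_1$. The divergence then has mean value $0$. Take $u=\cos x_1$ and $v=1$. A non-zero term \eqref{normal} has $p\geq1$, because $|\gamma|\leq k$. It is $O(\eps^2)$ unless $p=1$ and $\partial^{\beta_1}=\partial^\gamma=\partial_1^k$. Hence
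\[
\mean{P_{g^\eps}\cos x_1}\sqrt{\det g}=\tfrac12p_1\eps+O(\eps^2).
\]
The linear isometry that exchanges $e_2$ and $e_3$ preserves the function $x_1$ and maps $g^\eps$ to $g^{-\eps}$. By naturality, the left-hand side is even in $\eps$, and so $p_1=0$. In the same way, $u=1$ and $v=\cos x_1$ yield $p_2=0$. Finally, for $u=v=1$ a non-zero term has $p\geq2$, and it is $O(\eps^3)$ unless $p=2$ and $\partial^{\beta_1}=\partial^{\beta_2}=\partial_1^k$. Thus
\[
\mean{P_{g^\eps}1}\sqrt{\det g}=\tfrac12q\,\eps^2+O(\eps^3),
\]
and Lemma \ref{lem-kappa} shows that $\frac12q=-\kappa|dx_1|_g^{2k}\sqrt{\det g}$.

Now $c(\omega x_1)^2=\frac12\pm\frac12\cos(2\omega x_1)$, and the oscillating part contributes $O(\omega^{-1})$ by one integration by parts. Therefore \eqref{rest} equals $-\int a^2uv\,dv_g$ up to a form of norm $O(\omega^{-1})$. This is \eqref{goal}.
\end{proof}

\subsubsection*{Step III: A potential on the sphere}
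We write $N=2\ell+1$ and let $E_0\subset\cH_\ell$ be the space of homogeneous harmonic polynomials of degree $\ell$ on $\R^{n+1}$ that only depend on $y_1,y_2,y_3$. It is an irreducible representation of $O(3)$ of dimension $N$. The next lemma is classical (cf.\ \cite{CdV88}), and we include a short proof.

\begin{lemma}\label{lem-products}
The space $E_0$ has independent products.
\end{lemma}

\begin{proof}
By homogeneity, we can consider the functions on $S^2$. The span of the products is invariant under $O(3)$ and contains $|y_1+iy_2|^{2\ell}=(1-t^2)^\ell$, where $t=y_3$. Fix $0\leq j\leq\ell$, let $L_{2j}$ be the Legendre polynomial of degree $2j$, and set
\[
I_s=\int_{-1}^1(1-t^2)^sL_{2j}(t)\,dt.
\]
Then $I_j\neq0$, as $(1-t^2)^j$ has degree exactly $2j$. Legendre's equation and integration by parts give
\[
\big(2s(2s+1)-2j(2j+1)\big)I_s=4s^2I_{s-1},
\]
and so $I_\ell\neq0$. By irreducibility, the span of the products contains all spherical harmonics on $S^2$ of degrees $0,2,\dots,2\ell$. Its dimension is thus at least $\sum_{j=0}^\ell(4j+1)=N(N+1)/2$.
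\end{proof}

\begin{lemma}\label{lem-sphere}
There is a positive $V_*\in C^\infty(S^n)$ such that $\ker(P_{S^n}-V_*)$ has dimension $N$ and independent products.
\end{lemma}

\begin{proof}
Let $R=y_1^2+y_2^2+y_3^2$ and $X=y_1\partial_1+y_2\partial_2+y_3\partial_3$. We first show that $E_0$ is the eigenspace for the largest eigenvalue of the quadratic form $\int_{S^n}Ru^2$ on $\cH_\ell$.

For $u\in\cH_\ell$ we decompose $Ru=\sum_j|y|^{2j}u_{\ell+2-2j}$, where $u_s\in\cH_s$. We apply $\sum_i\partial_i^2$ to both sides and integrate against $u$ over $S^n$, which gives
\begin{equation}\label{compression}
6\int_{S^n}u^2+4\int_{S^n}u\,Xu=(2n+2+4\ell)\int_{S^n}u\,u_\ell=(2n+2+4\ell)\int_{S^n}Ru^2.
\end{equation}
On homogeneous polynomials of degree $\ell$ we also have the Fischer scalar product $[u,v]=u(\partial)v$. Both this product and that of $L^2(S^n)$ are invariant under $O(n+1)$, and for both the orthogonal complement of $\cH_\ell$ consists of the multiples of $|y|^2$. As $\cH_\ell$ is irreducible, it follows for $u\neq0$ that
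\[
\frac{\int_{S^n}u\,Xu}{\int_{S^n}u^2}=\frac{[u,Xu]}{[u,u]}.
\]
The monomials are orthogonal for $[\cdot,\cdot]$, and $X$ multiplies each of them by its degree in $y_1,y_2,y_3$. Hence the quotient is at most $\ell$, with equality exactly if $u\in E_0$. By \eqref{compression}, this proves our claim.

By first-order perturbation theory \cite[Ch.~VII]{Ka}, for small $t>0$ the lowest $N$ of those eigenvalues of $P_{S^n}-tR$ that emerge from $\mu_\ell$ are separated from the rest of the spectrum, and their spectral subspace $E_t$ tends to $E_0$ as $t\to0$. The space $E_t$ is invariant under $O(3)$, and the orthogonal projection $E_t\to E_0$ is an equivariant isomorphism. Thus $E_t$ is irreducible, and so it is the eigenspace of a single eigenvalue $\mu(t)$. For small $t$, we have $\mu(t)>0$, and $E_t$ has independent products by Lemma \ref{lem-products}. We set $V_*=\mu(t)+tR$.
\end{proof}

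\subsubsection*{Step IV: From the sphere to $M$}
We use the Birman--Schwinger principle in the following elementary form. If $Q$ is an invertible elliptic operator and $a$ is a smooth function, then
\begin{equation}\label{BS}
\ker(Q-a^2)\longrightarrow\ker(I-aQ^{-1}a)\subset L^2,\qquad u\longmapsto au,
\end{equation}
is an isomorphism with inverse $\psi\mapsto Q^{-1}(a\psi)$.

\begin{proposition}\label{prop-potential}
For every metric $g$ on $M$ there is a positive $V\in C^\infty(M)$ such that $P_g-V$ has at least $m$ negative eigenvalues, and its kernel has dimension $N$ and independent products.
\end{proposition}

\begin{proof}
Let $V_*$ be as in Lemma \ref{lem-sphere} and $E=V_*^{1/2}\ker(P_{S^n}-V_*)\subset L^2(S^n)$. As the products are independent, there is a linear map $S\mapsto W_S$ from $\Sym(E)$ to $C^\infty(S^n)$ such that
\[
-\int_{S^n}\frac{W_S}{V_*}\,\psi\psi'=S(\psi,\psi'),\qquad\psi,\psi'\in E.
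\]
For small $S$ we consider the compact self-adjoint operators
\[
K_S=(V_*+W_S)^{1/2}\,P_{S^n}^{-1}\,(V_*+W_S)^{1/2}.
\]
By \eqref{BS}, $\ker(I-K_0)=E$. The derivative of $K$ at $0$ in the direction $S$ is $\frac{W_S}{2V_*}K_0+K_0\frac{W_S}{2V_*}$. Thus $b_S=I-K_S$ satisfies the assumptions of Lemma \ref{lem-stable}. We fix $\rho$ and $\delta$ as in that lemma, where $\rho$ is so small that the kernel obtained there still has independent products.

In stereographic coordinates the round metric is $\Omega^2|dx|^2$ for $\Omega=2/(1+|x|^2)$, and $|y-y'|^2=\Omega(x)\Omega(x')|x-x'|^2$. We identify $L^2(S^n)$ with $L^2(\R^n)$ by the unitary map $\psi\mapsto\Omega^{n/2}\psi$, which preserves the independence of products. Let $\chi\in C_c^\infty(\R^n)$ satisfy $0\leq\chi\leq1$ and set $a_S=\chi\,\Omega^k(V_*+W_S)^{1/2}$. Then $\chi K_S\chi$ has the integral kernel
\begin{equation}\label{kernel0}
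c_0\,a_S(x)\,|x-x'|^{2k-n}\,a_S(x').
\end{equation}
The $K_S$, $S\in D_\rho$, form a compact set of compact operators. Hence $\|\chi K_S\chi-K_S\|<\delta/2$ for all $S\in D_\rho$ if $\chi=1$ on a sufficiently large ball. We fix such a $\chi$.

Next, we choose $t>0$ such that $Q=P_g-t$ is invertible and has at least $m$ negative eigenvalues. In normal coordinates around a point of $M$ we set $J=\sqrt{\det g}$ and, for small $s>0$,
\[
a_{S,s}(x)=s^{-k}a_S(x/s).
\]
This function extends by zero to a smooth function on $M$. The operator $a_{S,s}Q^{-1}a_{S,s}$ acts on the functions supported in $s\cdot\operatorname{supp}\chi$ and vanishes on their orthogonal complement. The isometry $\psi\mapsto s^{n/2}(J^{1/2}\psi)(s\,\cdot)$ and extension by zero turn it into the operator $\tilde K_S$ on $L^2(\R^n)$ with the kernel
\[
s^{n-2k}\,a_S(x)\,J(sx)^{1/2}\,G(sx,sx')\,J(sx')^{1/2}\,a_S(x').
\]
By \eqref{green}, this differs from \eqref{kernel0} by $o(1)|x-x'|^{2k-n}$ as $s\to0$, uniformly in $S$. Both kernels are supported in a fixed compact set, and $|x|^{2k-n}$ is locally integrable. Thus Schur's test shows that $\|\tilde K_S-K_S\|<\delta$ for all $S\in D_\rho$ if $s$ is small.

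By Lemma \ref{lem-stable}, there is $S_0$ such that $\ker(I-\tilde K_{S_0})$ has dimension $N$ and independent products. We set $a=a_{S_0,s}$ and $V=t+a^2$. By \eqref{BS}, $\ker(P_g-V)$ has a basis $u_1,\dots,u_N$ for which the functions $a^2u_iu_j$, $i\leq j$, are linearly independent. Then so are the $u_iu_j$. Finally, $P_g-V\leq Q$ has at least $m$ negative eigenvalues.
\end{proof}

We can now finish the proof of Theorem \ref{thm-main}. Let $V$ be as in Proposition \ref{prop-potential} and $E=\ker(P_g-V)\subset H^k(M)$. There is a linear map $S\mapsto W_S$ from $\Sym(E)$ to $C^\infty(M)$ such that
\[
-\int_MW_S\,uv\,dv_g=S(u,v),\qquad u,v\in E.
\]
Then $b_S=B_{g,V+W_S}$ satisfies $b_S|_E=S$. We take $\rho$ and $\delta$ from Lemma \ref{lem-stable}, where $\rho$ is so small that $V+W_S>0$ for all $S\in D_\rho$. Proposition \ref{prop-osc} for $\Lambda=D_\rho$ yields a continuous family of metrics $\tilde g_S$ that satisfy (i) and $\|B_{\tilde g_S}-b_S\|<\delta$.

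We identify $E$ isometrically with $\R^N$, let $H'=E^\perp$ and set for $S\in D$
\[
g_S=\tilde g_{\rho S},\qquad \sigma_S=\rho^{-1}\sigma(B_{g_S}),\qquad B'_S=B_{g_S}|_{H'}.
\]
Then (ii) holds if $T_S$ is the isomorphism \eqref{congruence}, preceded by multiplication by $\rho^{-1/2}$ on $E$. The estimate in (iii) is that of Lemma \ref{lem-stable}. The form $b_0|_{H'}$ is invertible and of Morse index at least $m$, and both properties pass to $B'_S$ if $\rho$ is sufficiently small. This proves Theorem \ref{thm-main}.\qed

\section{An Example}
Our argument depends on the sign of $\kappa$, and for $k=2$ this constant can also be found without the Poincar\'e metric. Let $n\geq5$. The Paneitz operator satisfies
\[
P_g1=\frac{n-4}2\Big(\Delta_g\mathsf J-2|\mathsf P|^2+\frac n2\mathsf J^2\Big),\qquad \mathsf J=\frac{\scal}{2(n-1)},\quad \mathsf P=\frac{\Ric-\mathsf Jg}{n-2}.
\]
For the metric $dx_1^2+e^{2f}dx_2^2+e^{-2f}dx_3^2+dx_4^2+\dots+dx_n^2$ with $f=f(x_1)$, the eigenvalues of the Ricci tensor are
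\[
-2(\partial_1f)^2,\quad -\partial_1^2f,\quad \partial_1^2f,\quad 0,\dots,0.
\]
If $f=\eps\cos x_1$, then $\mathsf J=O(\eps^2)$, $\mean{\Delta_g\mathsf J}=0$ and $\mean{|\mathsf P|^2}=\eps^2/(n-2)^2+O(\eps^3)$. Hence
\[
\kappa(n,2)=\frac{n-4}{(n-2)^2}.
\]
As $\varphi_1=-\frac1{2(n-2)}$, this agrees with \eqref{kappa}.

\section{Metrics with Invertible GJMS Operator}
Let $\mathcal R_k(M)$ be the space of metrics on $M$ for which $P_g$ is invertible. The function $\nu$ is locally constant on $\mathcal R_k(M)$, and the sums of the eigenspaces of $P_g$ for negative eigenvalues form a vector bundle $E^-$ over it. Thus a continuous map $\gamma:\Lambda\to\mathcal R_k(M)$ on a compact connected Hausdorff space has an index bundle
\[
\operatorname{ind}(\gamma)=[\gamma^*E^-]-[\Lambda\times\R^{\nu}]\in\widetilde{\KO}(\Lambda),
\]
where $\nu$ is the rank of $\gamma^*E^-$. It only depends on the homotopy class of $\gamma$.

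\begin{theorem}\label{thm-KO}
For every $\xi\in\widetilde{\KO}(\Lambda)$ and $m\in\N_0$ there is a continuous map $\gamma:\Lambda\to\mathcal R_k(M)$ such that $\operatorname{ind}(\gamma)=\xi$ and $\nu\circ\gamma\geq m$.
\end{theorem}

\begin{proof}
We represent $\xi$ by a subbundle $F\subset\Lambda\times\R^N$, where $N\geq3$ is odd, and let $\Pi_\lambda$ be the orthogonal projection onto $F_\lambda$. We set $S(\lambda)=I-2\Pi_\lambda\in D$ and $\gamma(\lambda)=g_{S(\lambda)}$ for the family in Theorem \ref{thm-main}.

By (iii), the segment from $S(\lambda)$ to $\sigma_{S(\lambda)}$ consists of invertible matrices. Hence $\gamma$ maps to $\mathcal R_k(M)$, and the negative spectral subspaces of $\sigma_{S(\lambda)}$ form a bundle isomorphic to $F$. The negative spectral subspaces of $B'_S$ form a bundle of rank at least $m$ over the contractible space $D$, which is trivial. By (ii), the forms $B_{\gamma(\lambda)}$ therefore have a maximal negative definite subbundle that is isomorphic to the sum of $F$ and a trivial bundle. The spectral projections of $P_{\gamma(\lambda)}$ map it injectively to $\gamma^*E^-$, and thus isomorphically, as the ranks agree.
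\end{proof}

\begin{corollary}
The space $\mathcal R_k(M)$ has infinitely many path components, also modulo diffeomorphisms and conformal changes. If $j\geq1$ and $j\equiv0,1,2,4\pmod 8$, then infinitely many path components of $\mathcal R_k(M)$ have non-trivial $\pi_j$. If $4$ divides $j$, then $\pi_j$ contains an element of infinite order for infinitely many components.
\end{corollary}

\begin{proof}
The function $\nu$ is invariant under diffeomorphisms and conformal changes, and it is unbounded on $\mathcal R_k(M)$ by Corollary \ref{cor-kernel}. For the other assertions we apply Theorem \ref{thm-KO} to $\Lambda=S^j$ and arbitrarily large $m$. The index bundle defines a homomorphism from $\pi_j$ of each component to $\widetilde{\KO}(S^j)$. By Bott periodicity, the latter group is $\Z$ if $4$ divides $j$, and $\Z_2$ if $j\equiv1,2\pmod8$.
\end{proof}

\end{document}
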